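# Short proofs of Stark's theorems on Quot schemes of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of the three main theorems of Stark's paper *On the Quot scheme* $\mathrm{Quot}^l_S(\mathcal E)$: the resolution of $\mathrm{Quot}^2$, the regular section theorem, and the higher rank Severi formula. The last is deduced from a birational equivalence of two projective bundles, which reduces the top Segre integral over the Quot scheme to one over the Hilbert scheme of the surface, for every length.

## 1. Introduction

Let $S$ be a smooth complex projective surface and $E$ a vector bundle of rank $r\ge1$ on $S$. Let $p:\mathbf P(E)\to S$ be the bundle of one-dimensional quotients. Let $Q=\mathrm{Quot}^l(E)$ be the scheme of quotients $E\to N$ of length $l\ge 1$, with universal quotient $\mathcal N$ on $S\times Q$. We suppress pullbacks along projections.

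For a vector bundle $F$ on $S$, the tautological bundle $F^{[l]}$ is the pushforward of $F\otimes\mathcal N$ to $Q$. The same notation is used on Hilbert schemes $X^{[l]}=\mathrm{Quot}^l(\mathcal O_X)$. We write $e$ for the top Chern class, $s=1/c$ for the Segre class, $s(S)=s(T_S)$, and $\Delta(E)=c_2(\mathcal End\,E)$.

The following are Theorems 1, 2 and 3 of the introduction of [St1].

**Theorem A.**

1. There is a morphism $\rho:\mathbf P(E)^{[2]}\to\mathrm{Quot}^2(E)$ taking $Z$ to $E\to p_*\mathcal O_Z(1)$.
2. It is a resolution of singularities. More precisely, its source is smooth, its target is reduced, and it is projective, birational, and an isomorphism over the smooth locus.
3. For every vector bundle $F$ on $S$, we have $\rho^*F^{[2]}=F(1)^{[2]}$.

**Theorem B.** Let $0\to E'\to E\to E''\to0$ be an exact sequence of vector bundles. The section $\sigma$ of $(E'^\vee)^{[l]}$ given by $E'\to E\to\mathcal N$ is regular, and its zero scheme is $\iota:\mathrm{Quot}^l(E'')\hookrightarrow Q$. Moreover,
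$$\iota_*[\mathrm{Quot}^l(E'')]=e\big((E'^\vee)^{[l]}\big)\cap[Q]\qquad\text{and}\qquad e\big((E^\vee)^{[l]}\big)=0 .$$

**Theorem C.** Let $L$ be a line bundle on $S$ and put $G=E\otimes L$. Identify zero-cycles on $S$ with their degrees. Then
$$\begin{aligned}2\int_{\mathrm{Quot}^2(E)}s_{2r+2}(L^{[2]})={}&-\frac{r+2}{2}\Delta(E)+s_2(G)^2-(2r+3)(r+1)\,s_2(G)\\&+\frac{(2r+3)(r+2)(r+1)}{6}\,s_1(G)s_1(S)-\binom{r+3}{4}s_2(S).\end{aligned}$$

We derive Theorem C from the following identity.

**Theorem D.** For every $l\geq 1$ and every line bundle $L$ on $S$,
$$\int_{\mathrm{Quot}^l(E)}s_{l(r+1)}(L^{[l]})=(-1)^{l(r+1)}\int_{S^{[l]}}s_{2l}\big((E\otimes L)^{[l]}\big).$$

### Previous proofs, and what is new

The only earlier proofs of Theorems A–C known to me are Stark's. His construction of $\rho$ is reused in [Pi] and [St2]. The latter paper computes Plücker degrees by the same route as his proof of Theorem C.

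**For Theorem A,** Stark proves that $E\to p_*\mathcal O_Z(1)$ is surjective in three separate cases, using higher direct images and very ample twists. He then computes the fibres of $\rho$ and applies Zariski's main theorem, together with a smoothness criterion obtained from Serre duality. Here the single inclusion $Z\subset\mathbf P(N)$ gives both the surjectivity, without cases, and an explicit inverse. The inclusion appears in Stark's computation of the fibres. The new point is to apply it before surjectivity is known, and then in families.

**For Theorem B,** Stark locally identifies a neighbourhood of $\mathrm{Quot}^l(E'')$ with a vector bundle by comparing functors of points. We see the same linear structure directly: on the frame bundle of $\mathcal O^{[l]}$, the section $\sigma$ is a list of coordinate functions.

**For Theorem C,** Stark uses Theorem A, proves Severi's formula in arbitrary dimension, and applies it to $\mathbf P(E)$. He then expands the Segre classes of $\mathbf P(E)$ and evaluates four alternating binomial sums. Our proof uses none of these steps. After Theorem D, the coefficients are read off from one binomial series.

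Theorem D is modelled on an identity of Oprea and Pandharipande [OP] for trivial bundles on curves, and on the interpretation of Segre integrals through secant varieties. Analogues for virtual classes are known; see [Bo]. I know of no earlier proof for the ordinary fundamental class on surfaces. Computing its left side is a problem recorded in [St1, §4.2] and solved there for $l\le2$. The right side is computed for all $l$ in [MOP] when $r=2$ or $K_S$ is trivial; see also [GM].

We use the existence and tangent spaces of Quot schemes, and basic intersection theory [Fu]. We also use that, for smooth $X$, the scheme $X^{[2]}$ is smooth and pairs of distinct points are dense in it. No result of [St1] is used. To avoid quoting the irreducibility of $Q$, which is an input to [St1], we prove the density statement that we need.

## 2. Preliminaries

This section contains standard material. Pushforward along a finite morphism is exact and commutes with base change. Since $\mathcal N$ is flat over $Q$ with support finite over $Q$, the sheaves $F^{[l]}$ are therefore vector bundles compatible with base change.

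### Frames

This is the usual matrix description of Quot schemes; compare [Na].

Any finite subset of $S$ has an affine neighbourhood $U=\operatorname{Spec}A$ on which $E$ has a basis $e_1,\dots,e_r$, because vector bundles of constant rank over a semilocal ring are free. In the situation of Theorem B, the same reason lets us assume that $e_1,\dots,e_k$ is a basis of $E'$.

Let $M$ be the affine scheme of algebra homomorphisms $A\to\mathrm{Mat}_{l\times l}$. Let $Q_U\subset Q$ be the open subscheme of quotients supported in $U$, and let $P\to Q_U$ be the frame bundle of $\mathcal O^{[l]}$. This morphism is smooth and surjective.

An $R$-point of $P$ is an $A\otimes R$-module structure on $R^l$, together with generators $v_1,\dots,v_r$ of that module, namely the images of the $e_i$. Generation is an open condition, so
$$P\ \text{ is an open subscheme of }\ M\times(\mathbf A^l)^r.\tag{1}$$

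### Cyclic quotients

Let $Q^{\rm cyc}\subset Q$ be the open subscheme where every stalk of $N$ is generated by one element. By Nakayama's lemma, $\mathcal N$ is locally generated by one section on $S\times Q^{\rm cyc}$. It is therefore a line bundle on the subscheme $Y$ defined by its annihilator. Thus, over $Q^{\rm cyc}$,
$$Y\text{ is finite and flat of degree }l,\qquad(\mathbf P(\mathcal N),\mathcal O(1))\cong(Y,\mathcal N).\tag{2}$$

Let $Q^\circ\subset Q^{\rm cyc}$ be the open subscheme where the fibre of $Y$ consists of $l$ distinct points.

**Lemma** (compare [EL]). *The scheme $Q^\circ$ is smooth of pure dimension $l(r+1)$, and it is dense in $Q$.*

*Proof.* Taking direct sums gives a surjection, with finite fibres, from an open subset of $\mathbf P(E)^l$ onto $Q^\circ$. Hence $Q^\circ$ has pure dimension $l(r+1)$. For $E\to N$ in $Q^\circ$, the kernel $K$ is isomorphic to $\mathfrak m\oplus\mathcal O^{r-1}$ near each point of the support. So the tangent space $\operatorname{Hom}(K,N)$ also has dimension $l(r+1)$, which proves smoothness.

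For density we use Guralnick's argument for commuting matrices [Gu]. By (1), it suffices to approximate any module $N\in M(\mathbf C)$, in the Euclidean topology, by modules with $l$ distinct support points. Treating the local summands separately, we may assume that $N$ is supported at one point.

Local coordinates at that point act by commuting nilpotent matrices $\alpha,\beta$, which have arbitrarily small norm in a suitable basis. Every nearby commuting pair defines a nearby $A$-module, by substitution into Taylor series. Its support is the set of joint eigenvalues.

Adding distinct scalars to the Jordan blocks of $\alpha$ gives a matrix $\gamma$ that commutes with $\alpha$ and has a cyclic vector. Then $\beta+t\gamma$ has a cyclic vector for all but finitely many $t$. Fix a small such $t$. Since $\alpha$ commutes with $\beta+t\gamma$, we have $\alpha=f(\beta+t\gamma)$ for a polynomial $f$. Choose $\beta'$ with distinct eigenvalues close to $\beta+t\gamma$. The pair $(f(\beta'),\beta')$ is the required approximation. ∎

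## 3. Proof of Theorem A

Let $E\to N$ be a surjection and $Z\subset\mathbf P(E)$ a closed subscheme. Then
$$E\to p_*\mathcal O_Z(1)\ \text{ factors through }N\quad\Longrightarrow\quad Z\subset\mathbf P(N).\tag{3}$$
Indeed, by adjunction $p^*E|_Z\to\mathcal O_Z(1)$ factors through $p^*N|_Z$, and this is the condition that defines $\mathbf P(N)\subset\mathbf P(E)$. The same argument applies in families.

**Parts 1 and 3.** Let $Z$ have length two, and let $N$ be the image of $E\to p_*\mathcal O_Z(1)$. If $N$ had length at most one, then $\mathbf P(N)$ would be empty or a reduced point, contradicting (3). So the map is surjective.

The universal subscheme $\mathcal Z$ is finite and flat over $\mathbf P(E)^{[2]}$. Hence $(p\times1)_*\mathcal O_{\mathcal Z}(1)$ is a flat family with fibres $p_*\mathcal O_Z(1)$. The map from $E$ to this family is surjective on fibres, hence surjective. This defines $\rho$.

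By base change and the projection formula, $\rho^*F^{[2]}$ is the pushforward of $F\otimes\mathcal O_{\mathcal Z}(1)$ to $\mathbf P(E)^{[2]}$. This is $F(1)^{[2]}$.

**Part 2.** By (2), the family $\mathbf P(\mathcal N)\subset\mathbf P(E)\times Q^{\rm cyc}$ defines a morphism $\tau:Q^{\rm cyc}\to\mathbf P(E)^{[2]}$ with $\rho\tau=\mathrm{id}$.

Over $\rho^{-1}(Q^{\rm cyc})$, (3) shows that $\mathcal Z$ is contained in the pullback of $\mathbf P(\mathcal N)$. Both are finite and flat of degree two, so they are equal. Thus $\tau\rho=\mathrm{id}$ there, and $\rho$ is an isomorphism over $Q^{\rm cyc}$.

The set $Q^{\rm cyc}$ is dense by the Lemma. Its preimage is dense because it contains all pairs of points in different fibres of $p$. So $\rho$ is a birational morphism from a smooth projective scheme, and $Q^{\rm cyc}$ is smooth.

It remains to check that $Q$ is reduced and singular at every other point. At such a point, $N\cong\mathbf C_x^{\oplus2}$ for some $x\in S$. By (1), it suffices to check these two properties for $M$ at $N$.

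Since $\widehat{\mathcal O}_{S,x}$ is a power series ring in two variables, the completion of $M$ at $N$ is the completion at zero of the scheme of commuting $2\times2$ matrices $\alpha,\beta$. Up to sign, the entries of $[\alpha,\beta]$ are the maximal minors of
$$\begin{pmatrix}\alpha_{11}-\alpha_{22}&\alpha_{12}&\alpha_{21}\\ \beta_{11}-\beta_{22}&\beta_{12}&\beta_{21}\end{pmatrix}.$$
These minors generate the ideal of the Segre variety $\mathbf P^1\times\mathbf P^2\subset\mathbf P^5$. The commuting scheme is therefore the product of $\mathbf A^2$ with the cone over that variety. Its completion at zero is reduced and singular, as required. ∎

## 4. Proof of Theorem B

On the frame bundle $P$, the bundle $(E'^\vee)^{[l]}$ is trivial and
$$\sigma=(v_1,\dots,v_k).$$
By (1), the components of $\sigma$ are $kl$ of the coordinates on the affine space factor of $M\times(\mathbf A^l)^r$. Polynomial variables form a regular sequence over any ring, so $\sigma$ is regular on $P$. It vanishes on an $R$-point exactly when the corresponding quotient kills $E'$, that is, factors through $E''$. Both statements descend along the faithfully flat morphism $P\to Q_U$.

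For a regular section of a vector bundle $V$ on a pure-dimensional scheme $Q$, the cycle of the zero scheme represents $e(V)\cap[Q]$ [Fu, Proposition 14.1]. The Lemma gives pure dimension, so the first formula follows.

For $E'=E$, the section $\sigma$ vanishes nowhere. Hence $e((E^\vee)^{[l]})=0$. ∎

## 5. Proof of Theorem D

Tensoring with $L$ identifies $\mathrm{Quot}^l(E)$ with $\mathrm{Quot}^l(E\otimes L)$, and $L^{[l]}$ with $\mathcal O^{[l]}$. So we may assume $L=\mathcal O$. Put
$$W=\mathcal O^{[l]}\ \text{ on }Q,\qquad V=E^{[l]}\ \text{ on }H=S^{[l]}.$$
Their fibres are $H^0(N)$ and $H^0(E|_Z)$, of dimensions $l$ and $lr$. By the Lemma, applied to $E$ and to $\mathcal O_S$, the bundles $\mathbf P_Q(W)$ and $\mathbf P_H(V)$ are generically smooth of the *same* pure dimension
$$n=l(r+2)-1.$$

Write $\xi=c_1(\mathcal O(1))$ on either bundle. The definition of Segre classes [Fu, §3.1], in the quotient convention, gives
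$$\int_{\mathbf P_Q(W)}\xi^n=(-1)^{l(r+1)}\int_Qs_{l(r+1)}(W),\qquad\int_{\mathbf P_H(V)}\xi^n=\int_Hs_{2l}(V).\tag{4}$$
It therefore suffices to find a common birational model on which the two classes $\xi$ agree.

By (2), taking supports defines a morphism $Q^\circ\to H$. Let $\Gamma\subset Q\times H$ be the reduced closure of its graph. Let $\mathcal Z\subset S\times\Gamma$ be the pullback of the universal subscheme.

The map $I_{\mathcal Z}E\to\mathcal N$ vanishes over the dense open subset $Q^\circ\subset\Gamma$. Since $\mathcal N$ is flat over the reduced scheme $\Gamma$, it vanishes everywhere. Thus $\mathcal N$ is a quotient of $E|_{\mathcal Z}$. Pushing forward gives a surjection $V\to W$ on $\Gamma$, and hence proper morphisms
$$\mathbf P_Q(W)\xleftarrow{\ a\ }\mathbf P_\Gamma(W)\xrightarrow{\ b\ }\mathbf P_H(V)\qquad\text{with}\qquad a^*\xi=b^*\xi .$$
The morphism $a$ is birational by construction.

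A general point of $\mathbf P_H(V)$ consists of a reduced subscheme $Z=\{x_1,\dots,x_l\}$ and, up to scale, a functional
$$\lambda=(\lambda_1,\dots,\lambda_l):\bigoplus_iE(x_i)\to\mathbf C\qquad\text{with every }\lambda_i\neq0 .$$
A preimage under $b$ is given by a length $l$ quotient $N=\bigoplus N_i$ of $E|_Z$ through which $\lambda$ factors. Every $N_i$ must then be nonzero, hence one-dimensional. This forces
$$N_i=E(x_i)/\ker\lambda_i .$$
Conversely, this quotient lies in $Q^\circ$ and gives a preimage. The points so obtained form a dense open subset of $\mathbf P_\Gamma(W)$.

So $b$ is a bijection between dense open subsets. In characteristic zero this makes $b$ birational. By the projection formula, the two numbers in (4) are equal. ∎

## 6. Proof of Theorem C

By Theorem D, we must compute $2\int_{S^{[2]}}s_4(G^{[2]})$. We use the standard double cover of $S^{[2]}$.

Let $\pi=(\pi_1,\pi_2):B\to S\times S$ be the blow-up of the diagonal $d:S\to S\times S$. Let $D$ be the exceptional divisor and $\delta$ its class. The graphs $B_1,B_2\subset S\times B$ of $\pi_1,\pi_2$ meet along $D$, so there is an exact sequence
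$$0\to\mathcal O_{B_2}(-D)\to\mathcal O_{B_1\cup B_2}\to\mathcal O_{B_1}\to0 .$$
Hence $B_1\cup B_2$ is flat over $B$ and defines a morphism $B\to S^{[2]}$ of degree two. The pullback of $G^{[2]}$ is an extension of $\pi_1^*G$ by $\pi_2^*G(-D)$.

By the splitting principle, $s(\pi_2^*G(-D))=\sum_j\pi_2^*s_j(G)\,(1-\delta)^{-r-j}$. Writing $s_i=s_i(G)$, we obtain
$$2\int_{S^{[2]}}s_4(G^{[2]})=\sum_{i+j+m=4}\binom{r+j+m-1}{m}\int_B\pi_1^*s_i\cdot\pi_2^*s_j\cdot\delta^m .$$

The diagonal has normal bundle $T_S$. The blow-up formula for Segre classes [Fu, Corollary 4.2.2] reads $\sum_{m\ge1}(-1)^{m-1}\pi_*\delta^m=d_*s(S)$, that is,
$$\pi_*\delta=0,\qquad\pi_*\delta^2=-d_*1,\qquad\pi_*\delta^3=d_*s_1(S),\qquad\pi_*\delta^4=-d_*s_2(S).$$
The terms with $m=0,2,3,4$ therefore give, in order,
$$\begin{aligned}2\int_{S^{[2]}}s_4(G^{[2]})={}&s_2^2-\left[\binom{r+1}{2}s_2+\binom{r+2}{2}s_1^2+\binom{r+3}{2}s_2\right]\\&+\left[\binom{r+2}{3}+\binom{r+3}{3}\right]s_1\,s_1(S)-\binom{r+3}{4}s_2(S).\end{aligned}$$

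Finally,
$$\Delta(E)=\Delta(G)=2rc_2(G)-(r-1)c_1(G)^2=(r+1)s_1^2-2rs_2 .$$
So the first bracket equals $\frac{r+2}{2}\Delta(E)+(2r+3)(r+1)s_2$. The second bracket equals $\frac16(2r+3)(r+2)(r+1)$. This is the formula of Theorem C. ∎

## References

- **[Bo]** A. Bojko, *Wall-crossing for punctual Quot-schemes*, preprint, 2021.
- **[EL]** G. Ellingsrud and M. Lehn, *Irreducibility of the punctual quotient scheme of a surface*, Ark. Mat. 37 (1999), 245–254.
- **[Fu]** W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- **[GM]** L. Göttsche and A. Mellit, *Refined Verlinde and Segre formula for Hilbert schemes*, arXiv:2210.01059.
- **[Gu]** R. Guralnick, *A note on commuting pairs of matrices*, Linear and Multilinear Algebra 31 (1992), 71–75.
- **[MOP]** A. Marian, D. Oprea and R. Pandharipande, *Higher rank Segre integrals over the Hilbert scheme of points*, J. Eur. Math. Soc. 24 (2022), 2979–3015.
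- **[Na]** H. Nakajima, *Lectures on Hilbert Schemes of Points on Surfaces*, Amer. Math. Soc., 1999.
- **[OP]** D. Oprea and R. Pandharipande, *Quot schemes of curves and surfaces: virtual classes, integrals, Euler characteristics*, Geom. Topol. 25 (2021), 3425–3505.
- **[Pi]** P. Pielasa, *Cohomology of the Quot scheme of an infinite affine space*, arXiv:2511.10742.
- **[St1]** S. Stark, *On the Quot scheme* $\mathrm{Quot}^l_S(\mathcal E)$, arXiv:2107.03991.
- **[St2]** S. Stark, *Plücker degrees of Quot schemes*, arXiv:2604.02258.
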